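# Extremal rank-one convex integrands: null Lagrangians, Burkholder integrands, and genericity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerra proved Šverák's conjecture that truncated minors are extremal among non-negative rank-one convex integrands. We extend this to every null Lagrangian. We then show that the positive part of the Burkholder–Iwaniec integrand of degree $p\ge n/2$ on $\mathbb R^{n\times n}$ is extremal if and only if $p>n/2$ or $n$ is odd. In particular, extremal integrands exist with every degree of homogeneity $p\ge1$. Finally, a Baire-generic non-negative rank-one convex integrand is extremal, and so is a generic non-negative quasiconvex one. These results answer two questions of Guerra.

## 1. Introduction

Let $V$ be a real vector space of finite dimension $d$, and let $\Lambda\subset V$ span $V$. A function is *$\Lambda$-convex* (*$\Lambda$-affine*) if it is convex (affine) on every segment parallel to an element of $\Lambda$. On $\mathbb R^{m\times n}$ and on the symmetric matrices $\mathrm{Sym}(n)$, we take $\Lambda$ to be the rank-one matrices. The $\Lambda$-affine functions are then the *null Lagrangians*, that is, the affine combinations of minors.

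If $f=g+h$ with $g,h$ non-negative and $\Lambda$-convex, we call $g$ a *summand* of $f$. A non-negative $\Lambda$-convex function is *extremal* if all its summands are multiples of it. We write $f^+=\max(f,0)$.

### Known results

Settling a conjecture of Šverák [S2], Guerra [G] proved that the following are extremal:

- $(\pm M)^+$ on $\mathbb R^{n\times n}$, for each single minor $M$;
- $F_k=|\det|\,\mathbf 1_{\{\text{index}=k\}}$ on $\mathrm{Sym}(n)$.

Let $\|A\|$ be the operator norm. The Burkholder–Iwaniec integrand is
$$B_p(A)=\|A\|^{p-n}\big(c\,\|A\|^n+\det A\big),\qquad c=|1-n/p|,\qquad p\ge n/2 .$$
It is rank-one convex on $\mathbb R^{n\times n}$ [Bu, I], and $B_n=\det$. Astala, Iwaniec, Prause and Saksman [AIPS] proved that for $n=2$ it is extreme among *homogeneous isotropic* rank-one convex integrands. Guerra and Kristensen [GK] proved a related minimality property in all dimensions, among homogeneous functions of $\|A\|$ and $\det A$. Without homogeneity, $B_p$ itself can be decomposed [G, §3]. Extremality within the cone of quadratic forms has also been studied; see [HA].

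Johansen [J] and Bronshtein [Br] proved that, in dimension at least two, convex functions that are extremal modulo affine functions are dense among convex functions.

Guerra asked two questions, which to my knowledge have remained open.

1. Are there homogeneous extremal integrands on $\mathbb R^{n\times n}$ of degrees other than $1,\dots,n$? Is the degree bounded? [G, §3]
2. Does the Johansen–Bronshtein theorem have an analogue for rank-one convex or quasiconvex integrands? [G, §5]

### New results

**Theorem A.** *Let $L$ be $\Lambda$-affine on $V$.*

1. *For each connected component $U$ of $\{L\ne0\}$, the function $|L|\mathbf 1_U$ is $\Lambda$-convex and extremal.*
2. *If $V=\mathbb R^{m\times n}$, then $\{L>0\}$ is connected. Hence $L^+$ is extremal for every null Lagrangian $L$.*

This contains both parts of Guerra's theorem. The next result embeds $\det^+$ in a continuous family. No symmetry or homogeneity is assumed of the summands.

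**Theorem B.**

1. *Let $n\ge2$ and $p\ge n/2$. Then $B_p^+$ is extremal on $\mathbb R^{n\times n}$ if and only if $p>n/2$ or $n$ is odd.*
2. *Let $p>1$, $p\neq2$, $c=|1-2/p|$ and $\omega=\operatorname{sgn}(2-p)$. Let $\lambda_1\ge\lambda_2$ denote the eigenvalues. Then*
$$S_p=(\lambda_1^+)^{p-1}(c\lambda_1+\omega\lambda_2)^+$$
*is rank-one convex and extremal on $\mathrm{Sym}(2)$.*
3. *Let $m,n\ge2$ and $p>0$. On each of $\mathbb R^{m\times n}$ and $\mathrm{Sym}(n)$, a nonzero positively $p$-homogeneous extremal integrand exists if and only if $p\ge1$.*

Note that $S_p\to F_0$ as $p\uparrow2$ and $S_p\to F_1$ as $p\downarrow2$.

For the last theorem, let $d\ge2$. Let $D\subset V$ be an open or closed convex set with nonempty interior $\Omega$. Let $\mathcal K(D)$ be either of two classes:

- the continuous functions on $D$ that are $\Lambda$-convex;
- for $V=\mathbb R^{m\times n}$ with $m,n\ge 2$, the continuous functions on $D$ that are quasiconvex in $\Omega$.

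Quasiconvexity means that $\int_{\mathbb R^n}[f(A+\nabla\varphi)-f(A)]\ge0$ whenever $\varphi$ is Lipschitz with compact support and $A+\nabla\varphi$ takes values in a compact subset of $\Omega$. It implies rank-one convexity.

With locally uniform convergence, $\mathcal K(D)$ is completely metrizable. Let $\mathcal K_0(D)$ be the closure of $\{f\in\mathcal K(D):\inf f=0\}$.

**Theorem C.**

1. *A dense $G_\delta$ set of $f\in\mathcal K(D)$ has the following property. If $f=g+h$ with $g,h$ $\Lambda$-convex on $\Omega$, then $g=\lambda f+L$, where $\lambda\in[0,1]$ and $L$ is $\Lambda$-affine.*
2. *The elements of $\mathcal K_0(D)$ that are extremal on $\Omega$ form a dense $G_\delta$ subset of $\mathcal K_0(D)$.*
3. *If $V$ is $\mathbb R^{m\times n}$ or $\mathrm{Sym}(n)$, with $m,n\ge2$, then $\mathcal K_0(V)$ is the whole cone of non-negative elements of $\mathcal K(V)$.*

Thus a generic non-negative quasiconvex integrand is extremal even in the rank-one convex cone. Part 2 is optimal, since $f=(f-\inf f)+\inf f$ shows that every nonconstant extremal function has infimum zero. Part 3 has no analogue for convex functions, as $1+|x|^2$ shows.

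## 2. Preliminaries

Fix a basis of $V$ contained in $\Lambda$, and declare it orthonormal. A polynomial is *multi-affine* if it has degree at most one in each coordinate. We use three standard facts.

**(P1)** A $\Lambda$-convex function on an open set is locally Lipschitz. If $K'$ is a compact neighbourhood of a compact set $K$, its Lipschitz constant on $K$ is at most $C(K,K')\sup_{K'}|f|$. See [D, BKK].

**(P2)** If $g,h$ are convex on a segment and $g+h$ is affine there, then both are affine there.

**(P3)** A function on a connected open set that is affine along coordinate segments is a multi-affine polynomial. Indeed, this holds on boxes by interpolation, and the polynomials on overlapping boxes agree. Moreover, a polynomial that is $\Lambda$-affine on a nonempty open set is $\Lambda$-affine everywhere.

## 3. Proof of Theorem A

**Part 1.** We may assume $L>0$ on $U$. Put $f=L\mathbf 1_U$. On a line with direction in $\Lambda$, the set $\{L>0\}$ is an interval. Hence $f=L^+$ on the line if the line meets $U$, and $f=0$ on it otherwise. So $f$ is $\Lambda$-convex (compare [S1]).

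Let $g$ be a summand, and take such a line meeting $U$. On the interval $\{L>0\}$, the function $g$ is affine and $0\le g\le L$. If the interval is a half-line, $g$ and $L$ both vanish at its endpoint. If it is the whole line, both are constant. In either case $g/L$ is constant on the interval.

Thus $g/L$ is constant on every coordinate box in $U$, and hence on $U$. Outside $U$ we have $g=0$.

**Part 2.** We use induction on $n$. For $n=1$, $L$ is affine. For $n>1$, separate the last column:
$$L(A',a)=\alpha(A')+\beta(A')\cdot a.$$
If $\beta\equiv0$, the induction hypothesis applies. Suppose $\beta\not\equiv0$. Polarizing $\nabla^2L[u\otimes v,u\otimes v]=0$ in $v$ gives
$$u\cdot\nabla\beta[u\otimes e_j]=0\qquad(u\in\mathbb R^m,\ j<n).$$

Suppose $\{\beta=0\}$ contains a piece $\Sigma$ of a smooth hypersurface, with normal $\nu$. At a point of $\Sigma$ we have $\nabla\beta[X]=\langle\nu,X\rangle b$ for some vector $b$. Then $(u\cdot b)(u\cdot\nu e_j)=0$ for all $u$ and $j$, so $b=0$.

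Thus $\beta$ and $\nabla\beta$ vanish on $\Sigma$. Being multi-affine, $\beta$ vanishes on every coordinate line through $\Sigma$. The lines in a transversal direction fill an open set, so $\beta\equiv0$, a contradiction.

The real algebraic set $\{\beta=0\}$ is therefore a finite union of submanifolds of codimension at least two. Its complement is connected and dense. The open set $\{L>0,\ \beta\ne0\}$ projects onto this complement with half-spaces as fibres, so it is connected. It is dense in $\{L>0\}$, which is therefore connected. ∎

## 4. Proof of Theorem B

For $\kappa=\pm1$ and $\eta\in\mathbb R$, put $X_\eta=(\eta e_1+e_2)\otimes(\kappa\eta e_1+e_2)$. Let $A=\operatorname{diag}(t,s,\dots,s)$ with $|s|<t$, and let $\sigma(\tau)=\|A+\tau X_\eta\|$. The formula
$$2\|M\|=|(M_{11}+M_{22},\,M_{21}-M_{12})|+|(M_{11}-M_{22},\,M_{21}+M_{12})|$$
for $2\times2$ matrices gives
$$\sigma'(0)=\kappa\eta^2,\qquad \sigma''(0)=\frac{2\eta^2}{t-\kappa s}.\tag{1}$$

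The next lemma is a degenerate case of the Knowles–Sternberg inequalities [KS].

**Lemma 1.** *Let $a,b$ be smooth. If $a(\|\cdot\|)+b(\|\cdot\|)\det$ has non-negative second derivative at $A$ along every $X_\eta$, then*
$$a'(t)+\kappa t^2s^{n-2}b'(t)\ge0 .$$

*Proof.* Along this line the determinant equals $ts^{n-1}+\tau s^{n-2}(t+\kappa\eta^2s)$. By (1), the second derivative is
$$2\eta^2\Big[\frac{a'+b'ts^{n-1}}{t-\kappa s}+\kappa b'ts^{n-2}\Big]+O(\eta^4).$$
The bracket equals $(a'+\kappa t^2s^{n-2}b')/(t-\kappa s)$. ∎

### 4.1. The case $p>n/2$

Theorem A covers $p=n$, so assume $0<c<1$. Let $B_p^+=g+h$ with $g,h$ summands. Define
$$w(t,R)=g(tR)/B_p(tR),\qquad t>0,\ R\in SO(n).$$

Averaging $\tau^{-p}g(\tau R\,\cdot)$ against a smooth compactly supported probability density on $\mathbb R_+\times SO(n)$ gives a summand with smooth $w$. Such summands converge to $g$. We may therefore assume that $w$ is smooth.

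**Step 1: a representation.** We claim that for $P,Q\in SO(n)$ and $|s_i|\le t$,
$$g(A)=w(t,PQ)\,B_p^+(A),\qquad A=P\operatorname{diag}(t,s_2,\dots,s_n)Q.\tag{2}$$
Every nonzero matrix has this form.

Fix $P,Q,t$. Then $B_p(A)=t^{p-n+1}(ct^{n-1}+s_2\cdots s_n)$. The subset of $(-t,t)^{n-1}$ where this is positive is open and star-shaped about $0$. By (P2) and (P3), on this set
$$g=\alpha(s')+\beta(s')s_2,$$
with $\alpha,\beta$ multi-affine in $s'=(s_3,\dots,s_n)$.

For $s'$ near $(t,\dots,t)$, the number $s_2=-ct^{n-1}/(s_3\cdots s_n)$ lies in $(-t,t)$, because $c<1$. The function $g$ vanishes there. This gives the polynomial identity
$$s_3\cdots s_n\,\alpha=ct^{n-1}\beta .$$
Since $\beta$ is multi-affine, $\alpha$ is constant. So $g$ is a constant multiple of $B_p^+$ on the open cube, and by continuity on the closed cube. Evaluating at $s_i=t$ gives (2).

**Step 2: $w$ does not depend on $R$.** Suppose first that $n\ge3$. Take all $s_i=0$ in (2), so that $B_p(A)=ct^p>0$. Replacing $P$ by $PS$, where $S\in SO(n)$ fixes $e_1$, does not change $A$. Hence
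$$w(t,PSP^{-1}R)=w(t,R)\qquad\text{for all }P,R\in SO(n).$$
The rotations $PSP^{-1}$ include all plane rotations, and these generate $SO(n)$.

Now let $n=2$, and write $w(t,\theta)$ with $\theta$ the rotation angle. Near $\operatorname{diag}(t,s)$, where $0<s<t$, formula (2) reads
$$g(A)=w(\|A\|,\theta(A))B_p(A),\qquad\theta(A)=\arg\big(A_{11}+A_{22}+i(A_{21}-A_{12})\big).$$
At $\operatorname{diag}(t,s)$, the non-negative quadratic form $u\mapsto\nabla^2g[u\otimes e_2,u\otimes e_2]$ vanishes at $u=e_2$. Thus $\partial^2g/\partial A_{22}\partial A_{12}=0$ there. On the other hand,
$$\frac{\partial g}{\partial A_{12}}(\operatorname{diag}(t,s))=-w_\theta(t,0)\,t^{p-1}\,\frac{ct+s}{t+s}.$$
The last fraction has nonzero $s$-derivative, since $c\ne1$. So $w_\theta(t,0)=0$. Applying this to $g(R\,\cdot)$ gives $w_\theta\equiv0$.

**Step 3: $w$ does not depend on $t$.** On $\{B_p>0\}$ we now have $g=a(\|\cdot\|)+b(\|\cdot\|)\det$, where $a=cwt^p$ and $b=wt^{p-n}$. Apply Lemma 1 with $\kappa=\operatorname{sgn}(n-p)$, and let $s\uparrow t$. Since $cp+\kappa(p-n)=0$,
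$$0\le a'+\kappa t^nb'=(c+\kappa)\,t^p\,w'(t).$$
The same argument for $h$, with $1-w$ in place of $w$, gives the opposite inequality. Since $c+\kappa\ne0$, $w$ is constant. ∎

### 4.2. The case $p=n/2$ with $n$ even

Here $B_p\ge0$, and $B_p=1+\det$ on $\{\|A\|=1\}$. As in [IM], we use minors of order $n/2$. Let $L$ be the sum of the upper-left and lower-right minors of this order.

For $R\in O(n)$, Jacobi's identity says that one of these minors is $\det R$ times the other. So $|L|\le1+\det$ on $O(n)$. For $P,Q\in O(n)$, the functions $1+\det\pm L$ evaluated at $P\operatorname{diag}(x)Q$ are multi-affine in $x$ and non-negative at the vertices of $[-1,1]^n$. Hence $|L|\le1+\det$ on the unit ball.

By homogeneity, $|L|\le B_p$ everywhere. So $\frac12(B_p+L)$ is a summand. It is not a multiple of $B_p$, because $L$ changes sign. ∎

### 4.3. The case $p=n/2$ with $n$ odd

Let $B_p=g+h$ with $g,h$ summands.

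**Step 1: homogeneity.** We adapt a splitting from [G, §3]. Let $0<t<T$. Let $A_j$ be diagonal, with first $j$ entries $T$ and the others $t$. Let $A_j'$ be $A_j$ with its $j$-th entry replaced by $-t$. Then
$$A_{j-1}=\vartheta A_j+(1-\vartheta)A_j',\qquad\vartheta=\frac{2t}{T+t},\qquad g(A'_j)\le B_p(A_j')=O(T-t).$$
Therefore $g(tI)\le\vartheta^ng(TI)+O((T-t)^2)$. It follows that $\frac{d}{dt}g(tI)\ge\frac pt\,g(tI)$ almost everywhere. The same holds for $h$, and equality holds for $g+h$. Applying this to $g(R\,\cdot)$, we get $g(tR)=t^pg(R)$ for all $R\in SO(n)$.

For $P,Q\in SO(n)$, the function $x\mapsto g(P\operatorname{diag}(x)Q)$ is multi-affine on each facet of $[-t,t]^n$. Each vertex gives either a matrix in $tSO(n)$ or a zero of $B_p$. By interpolation, $g$ is positively $p$-homogeneous.

**Step 2: the diagonal restriction.** Let
$$q(x)=\sum_{J\subset\{1,\dots,n\}}c_Jx^J,\qquad x^J=\prod_{j\in J}x_j,$$
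agree with $g(\operatorname{diag}x)$ at the vertices of $[-1,1]^n$. It then agrees with it on the whole boundary of the cube.

Call a vertex *even* or *odd* according as $x_1\cdots x_n$ is $1$ or $-1$. Since $q$ vanishes at odd vertices, $q=x_1\cdots x_n\,q$ at all vertices. Thus $c_J=c_{J^c}$. Consequently
$$\dot q(x):=\sum_J(p-|J|)\,c_Jx^J$$
vanishes at even vertices, where the terms for $J$ and $J^c$ cancel.

**Step 3: $\dot q$ is constant on odd vertices.** It suffices to compare two odd vertices that differ in exactly two places. Conjugation by permutation matrices and multiplication by diagonal rotations preserve $B_p$. So it suffices to show
$$\dot q(1,-1,\mathbf 1)=\dot q(-1,1,\mathbf 1),\qquad\mathbf 1=(1,\dots,1)\in\mathbb R^{n-2}.\tag{3}$$

For $y\in\{\pm1\}^{n-2}$, the function $M\mapsto g(\operatorname{diag}(M,y))$ is rank-one affine on the unit ball of $\mathbb R^{2\times2}$. It therefore agrees there with a null Lagrangian $N(M,y)$. Extend $N$ multi-affinely in $y$. For diagonal $M$, it coincides with $q$.

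When $\|M\|=1$, the function $g(\operatorname{diag}(M,y))$ is multi-affine in $y\in[-1,1]^{n-2}$, so it equals $N(M,y)$. Put $H(t,M,y)=t^pN(M/t,y/t)$. By homogeneity,
$$g(\operatorname{diag}(M,y))=H(\|M\|,M,y)\qquad\text{whenever }\|M\|>\max_i|y_i|.$$
For symmetric $M$ we can write
$$H_t(1,M,\mathbf 1)=\alpha+\langle S,M\rangle+\gamma\det M,\qquad S\in\mathrm{Sym}(2).$$
At $M=\operatorname{diag}(x_1,x_2)$ this equals $\dot q(x_1,x_2,\mathbf 1)$. In particular, $\alpha+\operatorname{tr}S+\gamma=0$.

Take an orthonormal basis $u,v$ of $\mathbb R^2$ and $\xi\in\mathbb R$, and put
$$M_\tau=u\otimes u+\tau(u+\xi v)\otimes(u+\xi v).$$
As in (1), $\|M_\tau\|$ has first derivative $1$ and second derivative $2\xi^2$ at $\tau=0$. Also $\det M_\tau=\tau\xi^2$, and $H(t,M_\tau,y)$ is affine in $\tau$.

Differentiate $g(\operatorname{diag}(M_\tau,y))$ twice at $\tau=0$, with $\max_i|y_i|<1$, and then let $y\to\mathbf 1$. Rank-one convexity gives
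$$0\le2\xi^2(\alpha+\operatorname{tr}S+\gamma)+4\xi\,u\cdot Sv+C,$$
where $C$ does not depend on $\xi$. The quadratic coefficient is zero, so $u\cdot Sv=0$. This holds for every orthonormal basis, so $S$ is a multiple of the identity. This proves (3).

**Step 4: conclusion.** By Steps 2 and 3, $\dot q$ is a multiple of $1-x_1\cdots x_n$. Since $p$ is not an integer, $c_J=0$ for $0<|J|<n$. Hence $g$ is a multiple of $B_p$ on diagonal matrices.

Applying this to every $g(P\cdot Q)$ gives (2), with $w$ independent of $t$. The argument for $n\geq3$ in Step 2 of §4.1 now shows that $w$ is constant. This completes part 1. ∎

### 4.4. Symmetric matrices

*Rank-one convexity.* For $p<2$ we have $S_p=B_p^+\mathbf 1_{\{\operatorname{tr}>0\}}$. Every rank-one line in $\mathrm{Sym}(2)$ crosses $\{\operatorname{tr}=0\}$ exactly once, and $B_p^+$ vanishes there. So $S_p$ is convex on the line.

For $p>2$ we have
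$$S_p(A)=(p-1)(p-2)\sup_{T\ge0}\int_0^T-\tau^{p-3}\det(\tau I-A)\,d\tau .$$
Indeed, the integrand is $\tau^{p-3}(\lambda_1-\tau)(\tau-\lambda_2)$, so the supremum is attained at $T=0$ or $T=\lambda_1^+$, and integration gives the formula. Thus $S_p$ is a supremum of null Lagrangians.

*Extremality.* Let $g$ be a summand. Write $A=R_\theta\operatorname{diag}(t,s)R_\theta^T$, with $t>0$, $s<t$ and $R_\theta$ the rotation by $\theta$. For fixed $t,\theta$, the function $S_p$ is affine on the interval of $s$ where it is positive. This interval contains $0$, and $S_p$ vanishes at one of its endpoints. So $g=w(t,\theta)S_p$. Averaging over dilations and conjugations by rotations, we may assume that $w$ is smooth.

At $\operatorname{diag}(t,0)$, the second derivative of $g$ along $(\eta e_1+e_2)\otimes(\eta e_1+e_2)$ is non-negative and vanishes at $\eta=0$. Hence $\nabla^2g[e_2\otimes e_2,Y]=0$, where $Y=e_1\otimes e_2+e_2\otimes e_1$. For small $s$,
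$$\partial_Yg(\operatorname{diag}(t,s))=w_\theta(t,0)\,t^{p-1}\frac{ct+\omega s}{t-s}.$$
Since $c+\omega\ne0$, we get $w_\theta(t,0)=0$. By conjugation, $w_\theta\equiv0$.

Now apply Lemma 1 with $n=2$, $\kappa=1$, $s=0$, $a=cwt^p$ and $b=\omega wt^{p-2}$. It gives $(c+\omega)w'\ge0$. The same holds for $1-w$, so $w$ is constant. This proves part 2.

### 4.5. All degrees

Let $\Pi$ be the projection onto the upper-left $2\times2$ block. We claim that if $f$ is extremal on the block, then $f\circ\Pi$ is extremal.

A summand $g$ of $f\circ\Pi$ is bounded along every direction in $\ker\Pi$. It is therefore constant along each such direction in which it is convex. In $\mathbb R^{m\times n}$, rank-one matrices span $\ker\Pi$.

In $\mathrm{Sym}(n)$, $g$ is constant along $v\otimes v$ for $v\perp e_1,e_2$. Hence, for any $u$, it is convex along $\eta^{-1}[(v+\eta u)\otimes(v+\eta u)-v\otimes v]$. Letting $\eta\to0$ shows that it is convex along $u\otimes v+v\otimes u$. These directions span $\ker\Pi$.

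In both cases $g$ factors through $\Pi$, which proves the claim. Together with parts 1 and 2 and Theorem A, this gives every degree $p\ge1$. If $p<1$, a homogeneous rank-one convex function has sublinear growth on rank-one lines, so it is constant and hence zero. ∎

## 5. Rigid approximations

Johansen and Bronshtein used the rigidity of polyhedral convex functions. A rank-one convex function need not be locally convex, so their approximation is not available. Instead, we make the function convex near a network of lines by a small perturbation, and make it polyhedral only there.

**Lemma 2.** *Restrictions of globally Lipschitz elements of $\mathcal K(V)$ are dense in $\mathcal K(D)$.*

*Proof.* Let $f\in\mathcal K(D)$, and let $K\subset D$ be compact and convex. After a slight dilation about a point of $\Omega$ and a mollification, we may assume that $f$ is smooth and of the given class on an open convex neighbourhood $O$ of $K$. Choose $\chi\in C_c^\infty(O)$ equal to $1$ on an open set $O'\supset K$, and put $\tilde f=\chi f$.

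*The $\Lambda$-convex case.* Each point of the compact set $E=\operatorname{supp}\chi\setminus O'$ lies outside some closed ball containing $K$. For such a ball there is a smooth, convex, Lipschitz radial function that vanishes on the ball and has positive definite Hessian outside it. A finite sum $\psi$ of these functions has positive definite Hessian on $E$. For large $C$, the function $\tilde f+C\psi$ is $\Lambda$-convex, Lipschitz, and equal to $f$ on $K$.

*The quasiconvex case.* This is essentially due to Müller [M], whose truncation theorem reads as follows. Let $K_0\subset\mathbb R^{m\times n}$ be compact and convex, and let $u_j\in W^{1,1}_{\rm loc}(\mathbb R^n;\mathbb R^m)$ satisfy $\int_{\mathbb R^n}\operatorname{dist}(\nabla u_j,K_0)\to0$. Then there are Lipschitz maps $v_j$ with
$$\|\operatorname{dist}(\nabla v_j,K_0)\|_\infty\to0,\qquad|\{u_j\ne v_j\}|\to0.$$

By Dacorogna's formula for the quasiconvex envelope [D], the functions
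$$f_j(A)=\inf_{\varphi\in C_c^\infty((0,1)^n)}\int_{(0,1)^n}\big(\tilde f+j\operatorname{dist}(\cdot,K)\big)(A+\nabla\varphi)$$
are quasiconvex. They are Lipschitz, increase with $j$, and satisfy $f_j\le f$ on $K$.

Fix $A\in K$, and let $\varphi_j$ attain the infimum to within $1/j$. Müller's theorem applies to $\varphi_j$ with $K_0=K-A$. The resulting $v_j$ are uniformly Lipschitz, so they tend to zero uniformly outside the unit cube. Let $0\le\zeta\le1$ be a compactly supported cutoff equal to $1$ on the cube. By convexity of $K$,
$$\|\operatorname{dist}(A+\nabla(\zeta v_j),K)\|_\infty\to0.$$
Also $|\{\zeta v_j\ne\varphi_j\}|\to0$. Hence, for large $j$,
$$0\le\int\big[\tilde f(A+\nabla(\zeta v_j))-f(A)\big]\le f_j(A)-f(A)+o(1).$$
By Dini's theorem, $f_j\to f$ uniformly on $K$. ∎

Quasiconvexity cannot in general be checked locally, so the following local modification needs a proof.

**Lemma 3.** *Let $F\in C^2(\mathbb R^{m\times n})$ and $C_0,\varepsilon,\mu,r>0$. Suppose that*

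- *$F(0)=0$, $\nabla F(0)=0$ and $|\nabla^2F|\le2C_0$;*
- *$F-\varepsilon|\cdot|^2$ is quasiconvex;*
- *$F(A)\ge\mu|A|^2$ for $|A|<r$.*

*There is $\delta_0=\delta_0(m,n,C_0,\varepsilon,\mu,r)>0$ such that, for $0<\delta<\delta_0$, the function*
$$H(A)=\begin{cases}(F(A)-\delta)^+,&|A|<r,\\ F(A)-\delta,&|A|\ge r\end{cases}$$
*is quasiconvex.*

*Proof.* Put $\rho=\sqrt{\delta/\mu}$ and assume $16\rho<r$. Since $H\ge F-\delta$, the quasiconvexity inequality holds at every point where $H=F-\delta$. At any other point $A$ we have $|A|<\rho$ and $H(A)=0$. Fix such an $A$ and a compactly supported Lipschitz map $\varphi$. Put
$$\mathcal I=\int_{\mathbb R^n}H(A+\nabla\varphi),\qquad T=\int_{\{|\nabla\varphi|>4\rho\}}|\nabla\varphi|^2 .$$
We must show $\mathcal I\ge0$. Below, constants $C$ depend only on $m,n,C_0,\varepsilon,\mu$.

For $\tau\in[8\rho,r/2]$, let $E$ be the bounded set where the maximal function of $|\nabla\varphi|$ exceeds $\tau$. Off $E$ we have $|\nabla\varphi|\le\tau$ almost everywhere. The standard Lipschitz truncation [AF; EG, §6.6.3] gives a Lipschitz map $\varphi_\tau$ with
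$$\varphi_\tau=\varphi\ \text{ off }E,\qquad|\nabla\varphi_\tau|\le C\tau,\qquad|E|\le\frac C\tau\int_{\{|\nabla\varphi|>\tau/2\}}|\nabla\varphi| .$$

Off $E$ we have $|A+\nabla\varphi|<r$, so $H(A+\nabla\varphi)\ge0$. If in addition $|\nabla\varphi|>4\rho$, then
$$H(A+\nabla\varphi)\ge\mu\big(\tfrac9{16}-\tfrac1{16}\big)|\nabla\varphi|^2=\tfrac\mu2|\nabla\varphi|^2.$$

Put $\psi=\varphi-\varphi_\tau$. It has compact support, and $\nabla\psi=0$ almost everywhere off $E$. Since $|A+\nabla\varphi_\tau|\le C\tau$ and $\delta\le\mu\tau^2$, Taylor's formula and Young's inequality give
$$H(A+\nabla\varphi)\ge F(\nabla\psi)-\tfrac\varepsilon2|\nabla\psi|^2-C\tau^2 .$$
Quasiconvexity gives $\int_EF(\nabla\psi)\ge\varepsilon\int_E|\nabla\psi|^2$. Also $|\nabla\psi|^2\ge\frac12|\nabla\varphi|^2-C\tau^2$. Adding the estimates on and off $E$, with $c_1=\min(\mu/2,\varepsilon/4)$, we obtain
$$\mathcal I\ge c_1T-C\tau^2|E|\ge c_1T-C\tau\int_{\{|\nabla\varphi|>\tau/2\}}|\nabla\varphi| .$$
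Integrate against $d\tau/\tau$ over $[8\rho,r/2]$. By Fubini's theorem,
$$\mathcal I\,\log\frac r{16\rho}\ge\Big(c_1\log\frac r{16\rho}-2C\Big)T .$$
The right side is non-negative when $\rho$ is small enough. ∎

**Proposition 4.** *Let $f\in\mathcal K(V)$ be Lipschitz, $Z\subset\Omega$ finite, $x_0\in Z$, $K\subset V$ compact, and $\eta>0$. There is $G\in\mathcal K(V)$, with $|G-f|<\eta$ on $K$, that has the following property. If $G=g+h$ with $g,h$ $\Lambda$-convex on $\Omega$, then*
$$g=\lambda G+L\quad\text{on a neighbourhood of }Z$$
*for some $\lambda\in[0,1]$ and some $\Lambda$-affine $L$ on $V$.*

*If $f\ge0$ and $f$ vanishes near $x_0$, then $G$ can be chosen with these two properties as well.*

*Proof.* **Step 1: convexity near a network.** Let $\Gamma\subset\Omega$ be a connected finite union of closed coordinate segments containing $Z$. Let $l_1,\dots,l_J$ be the lines carrying these segments. Write $\Gamma_s$ for the open $s$-neighbourhood of $\Gamma$, and $\mathbb B(y,s)$ for open balls.

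Let $f_1$ be a mollification of $f$. Its Hessian is bounded. For $\gamma>0$, the function
$$\psi(x)=\sum_{j=1}^J\gamma\sqrt{\gamma^4+\operatorname{dist}(x,l_j)^2}$$
is smooth, convex and $J\gamma$-Lipschitz, with bounded Hessian. On $l_j$, its Hessian is at least $\gamma^{-1}$ times the projection orthogonal to $l_j$. Put
$$F(x)=f_1(x)+\varepsilon|x-x_0|^2+\psi(x)-\psi(x_0)-\nabla\psi(x_0)\cdot(x-x_0).$$
Then $F-\varepsilon|\cdot|^2\in\mathcal K(V)$. Let $e\in\Lambda$ be the direction of $l_j$, and let $v=ae+b$ with $b\perp e$. On $l_j$,
$$\nabla^2F[v,v]\ge2\varepsilon a^2-C|a||b|+(\gamma^{-1}-C)|b|^2,$$
where $C$ depends only on $f_1$.

Choose the mollification scale, then $\varepsilon$, then $\gamma$, sufficiently small. We get $|F-f|<\eta/2$ on $K$ and $\nabla^2F>0$ on $\Gamma$. Fix $r,\mu,C_0>0$ such that $\Gamma_{3r}\subset\Omega$, $\nabla^2F\ge2\mu I$ on $\Gamma_{3r}$, and $|\nabla^2F|\le2C_0$ on $V$. For $y\in\Gamma_{2r}$, the affine function $\ell_y$ tangent to $F$ at $y$ satisfies
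$$\mu|x-y|^2\le F(x)-\ell_y(x)\le C_0|x-y|^2\qquad\text{on }\mathbb B(y,r).\tag{4}$$

**Step 2: definition of $G$.** Take $0<\delta<\min(\eta/2,\varepsilon r^2)$ with $\rho:=\sqrt{\delta/\mu}<r/5$. Define
$$G_y=\max(F-\delta,\ell_y)\ \text{ on }\mathbb B(y,r),\qquad G_y=F-\delta\ \text{ elsewhere}.$$
By (4), $G_y=F-\delta$ outside $\mathbb B(y,\rho)$. So $G_y$ is locally $\Lambda$-convex, and hence $\Lambda$-convex. In the quasiconvex case, apply Lemma 3 to $(F-\ell_y)(y+\cdot)$. It shows that $G_y$ is quasiconvex for small $\delta$, uniformly in $y$.

Choose a finite set $Y\subset\Gamma_{2r}$ containing $x_0$ such that the balls $\mathbb B(y,\sqrt{\delta/C_0})$, $y\in Y$, cover $\Gamma_{2r}$. We also require, for distinct $y,z,u,v\in Y$:

- **(G1)** all coordinates of $\nabla\ell_y-\nabla\ell_z$ are nonzero;
- **(G2)** $\nabla\ell_y,\nabla\ell_z,\nabla\ell_u$ are not collinear, so $\{\ell_y=\ell_z=\ell_u\}$ is an affine subspace of dimension $d-2$;
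- **(G3)** $\{\ell_y=\ell_z=\ell_u=\ell_v\}$ is empty or has dimension less than $d-2$.

To arrange this, start with a finer net and perturb its points one at a time, keeping $x_0$ as the first point. Since $\nabla F$ is a local diffeomorphism on $\Gamma_{2r}$, conditions (G1) and (G2) exclude a nowhere dense set of positions for the new point $v$. For (G3), fix $x_*\in\{\ell_y=\ell_z=\ell_u\}$. The function $v\mapsto\ell_v(x_*)$ has gradient $\nabla^2F(v)(x_*-v)$, which is nonzero for $v\neq x_*$. So $\ell_v(x_*)\ne\ell_y(x_*)$ outside a nowhere dense set.

Put $G=\max_{y\in Y}G_y$. Then $G\in\mathcal K(V)$ and $F-\delta\le G\le F$.

**Step 3: the cells.** On $\Gamma_{2r}$ we have $G>F-\delta$, so
$$G(x)=\max\{\ell_z(x):z\in Y,\ |z-x|<r\}.$$
Call $z$ *active at $x$* if it attains this maximum. By (4), this forces $|z-x|<\rho$.

Let $y\in Y\cap\Gamma_r$ and $Y_y=Y\cap\mathbb B(y,3\rho)$. On $\mathbb B(y,2\rho)$ we have $G=\max_{z\in Y_y}\ell_z$. Consider the polyhedron
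$$P_y=\{x\in V:\ell_y(x)\ge\ell_z(x)\text{ for all }z\in Y_y\}.$$
By (4), it contains $y$ in its interior. Its intersection with $\mathbb B(y,2\rho)$ lies in $\mathbb B(y,\rho)$. By convexity, $P_y$ is a compact polytope inside $\mathbb B(y,\rho)$. It is exactly the set where $y$ is active.

If $x\in\Gamma_{4\rho}$, the points active at $x$ lie in $\Gamma_r$. Near $x$, the function $G$ is the maximum of their affine functions.

**Step 4: rigidity.** Let $G=g+h$ as in the statement. By (P1)–(P3), $g$ equals a $\Lambda$-affine, multi-affine polynomial $N_y$ on $P_y$.

Call $y,z$ *adjacent* if exactly these two are active at some point of $\Gamma_{4\rho}$. Then $N_y-N_z$ vanishes on an open piece of the hyperplane $\{\ell_y=\ell_z\}$, so it is divisible by $\ell_y-\ell_z$. By (G1), this divisor has degree one in every variable. The quotient is therefore constant:
$$N_y-N_z=\lambda_{yz}(\ell_y-\ell_z).\tag{5}$$
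Near the point in question, $g=N_z+\lambda_{yz}(\ell_y-\ell_z)^+$. Convexity of $g$ and $h$ in a coordinate direction gives $0\le\lambda_{yz}\le1$.

Suppose exactly three points $y,z,u$ are active at some point of $\Gamma_{4\rho}$. By (G2) they are pairwise adjacent. Summing the three identities (5) and using (G2) gives
$$\lambda_{yz}=\lambda_{zu}=\lambda_{uy}.$$

Now let $y\in Y\cap\Gamma_{2\rho}$. By (G2), the facets of $P_y$ correspond to the points adjacent to $y$. By (G3), each $(d-2)$-dimensional face of $P_y$ contains a point where exactly three points are active. Any two facets of a polytope of dimension $d\ge2$ are joined by a chain of facets in which consecutive ones share such a face. Hence $\lambda_{yz}=\lambda_y$ is independent of $z$.

By (5), adjacent points of $Y\cap\Gamma_{2\rho}$ have the same pair $(\lambda_y,\ N_y-\lambda_y\ell_y)$. Remove from the connected open set $\Gamma_\rho$ the finitely many subspaces in (G2). They have codimension two, so the remainder is connected. On the remainder, the pair attached to an active point is well defined and locally constant. It therefore equals a fixed pair $(\lambda,L)$. By continuity, $g=\lambda G+L$ on $\Gamma_\rho$.

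**Step 5: non-negativity.** Suppose $f\ge0$ vanishes near $x_0$. We may assume the same of $f_1$. Then $F\ge\varepsilon|x-x_0|^2$ and $\ell_{x_0}=0$. Since $\delta<\varepsilon r^2$, we have $G\ge G_{x_0}\ge0$. Finally, $G=0$ on $P_{x_0}$. ∎

## 6. Proof of Theorem C

For a closed coordinate box $Q\subset\Omega$, let $I_Qg$ be the multi-affine polynomial that agrees with $g$ at the vertices of $Q$. Fix one box $Q_0$ and a linear projection $\pi_0$ from the multi-affine polynomials onto the $\Lambda$-affine ones. We treat parts 1 and 2 together, with the following notation.

- For part 1, let $\mathcal X=\mathcal K(D)$ and $\pi=\pi_0I_{Q_0}$. Let $\mathcal S(f)$ be the set of $g$ such that $g$ and $f-g$ are $\Lambda$-convex on $\Omega$ and $\pi g=0$.
- For part 2, let $\mathcal X=\mathcal K_0(D)$ and $\pi=0$. Let $\mathcal S(f)$ be the set of summands of $f$ on $\Omega$.

In both cases $f-\pi f\in\mathcal S(f)$. We must show that
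$$\mathcal S(f)=\{\lambda(f-\pi f):0\le\lambda\le1\}\tag{6}$$
holds on a dense $G_\delta$ subset of $\mathcal X$.

**Step 1: a uniform bound.** For each compact $K\subset\Omega$ there are a compact $K'\subset\Omega$ and a constant $C$ such that
$$\|g\|_{C^{0,1}(K)}\le C\sup_{K'}|f|\qquad(f\in\mathcal X,\ g\in\mathcal S(f)).\tag{7}$$
For part 2 this follows from (P1) and $0\le g\le f$.

For part 1, put $h=f-g$. On any box $Q$ we have $g\le I_Qg$ and $h\le I_Qh$. Hence
$$|g-I_Qg|\le2\sup_Q|f|\qquad\text{on }Q.\tag{8}$$
Second differences of $g$ in directions from $\Lambda$ lie between $0$ and those of $f$. So, within $Q_0$, such second differences of $I_{Q_0}g$ are bounded by $12\sup_{Q_0}|f|$. The supremum of their absolute values is a norm on the finite-dimensional space $\ker\pi_0$, which contains $I_{Q_0}g$. This bounds $I_{Q_0}g$, and hence $g$, on $Q_0$.

If $g$ is bounded on a box whose interior meets that of $Q$, then (8) bounds $I_Qg$ on the overlap. By equivalence of norms, $I_Qg$ and hence $g$ are bounded on $Q$. Finite chains of boxes and (P1) now give (7).

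**Step 2: the open sets.** Let $K_k$ be an exhaustion of $\Omega$ by compact sets. Let $\mathcal U_k$ be the set of $f\in\mathcal X$ such that
$$\min_{0\le\lambda\le1}\ \max_{K_k}|g-\lambda(f-\pi f)|<1/k\qquad\text{for every }g\in\mathcal S(f).$$
Then (6) holds exactly on $\bigcap_k\mathcal U_k$.

Suppose $f_j\to f$, and that $g_j\in\mathcal S(f_j)$ violate this inequality. By (7) and the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to some $g\in\mathcal S(f)$, which also violates it. So $\mathcal U_k$ is open.

**Step 3: density.** By Lemma 2, it suffices to approximate Lipschitz functions $f\in\mathcal K(V)$.

In part 2 we may also assume that $f\ge0$ and that $f$ vanishes near some $x_0\in\Omega$. Indeed, if $\inf f=0$, choose $x_0\in\Omega$ with $f(x_0)<\eta$. Take a Lipschitz $\tilde f\in\mathcal K(V)$ within $\eta$ of $f$ at $x_0$ and on a given compact set. Then $(\tilde f-2\eta)^+$ has the required properties and is within $3\eta$ of $f$ on that set. In part 1, choose $x_0\in\Omega$ arbitrarily.

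By (7), there is $M>0$ such that, for all $G$ in a neighbourhood of $f$, every element of $\mathcal S(G)$ is $M$-Lipschitz on $K_k$. Let $Z$ consist of $x_0$, the vertices of $Q_0$, and a finite $1/(3kM)$-net in $K_k$. Proposition 4 gives $G\in\mathcal X$, arbitrarily close to $f$, such that each $g\in\mathcal S(G)$ has the form $\lambda G+L$ near $Z$.

In part 1, applying $\pi$ gives $L=-\lambda\pi G$. In part 2, both $g$ and $G$ vanish near $x_0$, so the polynomial $L$ is zero. In either case $g-\lambda(G-\pi G)$ vanishes on $Z$ and is $2M$-Lipschitz on $K_k$. Hence $G\in\mathcal U_k$.

Baire's theorem proves parts 1 and 2.

**Step 4: part 3.** Let $f\in\mathcal K(V)$ be non-negative, and approximate it by a Lipschitz $\tilde f\in\mathcal K(V)$. The function
$$\big(\tilde f(A)-\varepsilon(A_{11}A_{22}-A_{12}A_{21})\big)^+$$
belongs to $\mathcal K(V)$. It vanishes at $t(e_1\otimes e_1+e_2\otimes e_2)$ for large $t$, because $\tilde f$ grows at most linearly. As $\varepsilon\downarrow0$ it converges locally uniformly to $\tilde f^+$. Hence $f\in\mathcal K_0(V)$. ∎

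Finally, we apply the result to the cones on the closed cube considered in [G, §5].

**Corollary D.** *Let $Q=[0,1]^{m\times n}$ with $m,n\ge2$. Let $\mathcal B$ be the set of non-negative rank-one convex (respectively, quasiconvex) functions on $Q$ whose values at the vertices sum to $1$. Every continuous $f\in\mathcal B$ with $\min f=0$ is a uniform limit of extreme points of $\mathcal B$.*

*Proof.* By Theorem C(2) and normalization, $f$ is a uniform limit of continuous $G\in\mathcal B$ that are extremal in the interior of $Q$. Suppose $G=g+h$ on $Q$, with $g,h$ non-negative and rank-one convex but possibly discontinuous at the boundary. Then $g=\lambda G$ in the interior.

If this identity holds on an open coordinate segment, convexity gives $g\ge\lambda G$ and $h\ge(1-\lambda)G$ at its endpoints. Since $g+h=G$, both are equalities. Induction on the codimension of the faces gives $g=\lambda G$ on $Q$. So $G$ is an extreme point of $\mathcal B$. ∎

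Guerra showed that laminates are detected by Jensen's inequality for the extreme points of $\mathcal B$ in the rank-one convex case. By Corollary D, up to additive constants and positive multiples, these test functions are uniformly dense among all continuous rank-one convex functions on $Q$.

## References

[AF] E. Acerbi, N. Fusco, *Semicontinuity problems in the calculus of variations*, Arch. Ration. Mech. Anal. 86 (1984), 125–145.

[AIPS] K. Astala, T. Iwaniec, I. Prause, E. Saksman, *A hunt for sharp $L^p$-estimates and rank-one convex variational integrals*, Filomat 29 (2015), 245–261.

[BKK] J. M. Ball, B. Kirchheim, J. Kristensen, *Regularity of quasiconvex envelopes*, Calc. Var. PDE 11 (2000), 333–359.

[Br] E. M. Bronshtein, *Extremal convex functions*, Siberian Math. J. 19 (1978), 6–12.

[Bu] D. L. Burkholder, *Boundary value problems and sharp inequalities for martingale transforms*, Ann. Probab. 12 (1984), 647–702.

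[D] B. Dacorogna, *Direct Methods in the Calculus of Variations*, 2nd ed., Springer, 2008.

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[G] A. Guerra, *Extremal rank-one convex integrands and a conjecture of Šverák*, Calc. Var. PDE 58 (2019), article 201; arXiv:1812.06689.

[GK] A. Guerra, J. Kristensen, *Automatic quasiconvexity of homogeneous isotropic rank-one convex integrands*, Arch. Ration. Mech. Anal. 245 (2022), 479–500.

[HA] D. Harutyunyan, G. Amirkhanyan, *Rank-one convexity, polyconvexity, and extremality for three-dimensional elasticity tensors in various symmetry classes*, arXiv:2607.21828.

[I] T. Iwaniec, *Nonlinear Cauchy–Riemann operators in $\mathbb R^n$*, Trans. Amer. Math. Soc. 354 (2002), 1961–1995.

[IM] T. Iwaniec, G. Martin, *Quasiregular mappings in even dimensions*, Acta Math. 170 (1993), 29–81.

[J] S. Johansen, *The extremal convex functions*, Math. Scand. 34 (1974), 61–68.

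[KS] J. K. Knowles, E. Sternberg, *On the failure of ellipticity of the equations for finite elastostatic plane strain*, Arch. Ration. Mech. Anal. 63 (1976), 321–336.

[M] S. Müller, *A sharp version of Zhang's theorem on truncating sequences of gradients*, Trans. Amer. Math. Soc. 351 (1999), 4585–4597.

[S1] V. Šverák, *Examples of rank-one convex functions*, Proc. Roy. Soc. Edinburgh Sect. A 114 (1990), 237–242.

[S2] V. Šverák, *New examples of quasiconvex functions*, Arch. Ration. Mech. Anal. 119 (1992), 293–300.
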